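\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MSym}{\mathfrak{M}\mathsf{Sym}}
\newcommand{\mSym}{\mathfrak{m}\mathsf{Sym}}
\newcommand{\MNSym}{\mathfrak{M}\mathsf{NSym}}
\newcommand{\mQSym}{\mathfrak{m}\mathsf{QSym}}
\newcommand{\MMR}{\mathfrak{M}\mathsf{MR}}
\newcommand{\mMR}{\mathfrak{m}\mathsf{MR}}
\newcommand{\MPeak}{\mathfrak{M}\mathsf{Peak}}
\newcommand{\mPi}{\mathfrak{m}\Pi\mathsf{Sym}}
\newcommand{\mPibar}{\mathfrak{m}\bar\Pi\mathsf{Sym}}
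\newcommand{\GP}{\mathit{GP}}
\newcommand{\GQ}{\mathit{GQ}}
\newcommand{\gp}{\mathit{gp}}
\newcommand{\gq}{\mathit{gq}}
\newcommand{\pp}{\pi\hspace{-0.2mm}p}
\newcommand{\pq}{\pi\hspace{-0.2mm}q}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\ades}{\alpha_{\mathsf{des}}}
\newcommand{\apeak}{\alpha_{\mathsf{peak}}}
\newcommand{\quand}{\quad\text{and}\quad}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Shifted $K$-theoretic Hopf algebras from one Cauchy kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg arranged the $K$-theoretic Schur $P$- and $Q$-functions, the multipeak quasisymmetric functions, and their duals into two diagrams of Hopf algebras. We give a short proof of his description of these diagrams, working over $\ZZ[\beta]$ and starting from the combinatorial definitions. Every duality and adjoint map is read off from one noncommutative Cauchy kernel and its commutative image. The expansion of the commutative image is a theorem of Lewis and Marberg, conjectured by Nakagawa and Naruse. We reprove it by reducing it to a table with four cases and three identities between $2\times2$ matrices.
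\end{abstract}

\section{Introduction}

The starting point for this article is the diagram
\begin{equation}\label{k-diagram}
\begin{tikzcd}
\MSym \arrow[d,dash] & \MNSym \arrow[l,twoheadrightarrow] \arrow[d,dash] \arrow[r,hook] & \MMR \arrow[d,dash]\\
\mSym \arrow[r,hook] & \mQSym & \mMR \arrow[l,twoheadrightarrow]
\end{tikzcd}
\end{equation}
of Lam and Pylyavskyy \cite{LP}. Each column is a dual pair of Hopf algebras over $\ZZ[\beta]$, and each surjection is adjoint to the inclusion above or below it. From left to right, the bottom row contains $K$-theoretic versions of the symmetric functions, the quasisymmetric functions, and the Malvenuto--Reutenauer algebra.

The main result of Marberg's paper \cite{M} is that \eqref{k-diagram} has two shifted counterparts:
\begin{equation}\label{sh-diagram}
\begin{tikzcd}[column sep=small]
\MSym_P \arrow[d,dash] & \MPeak_P \arrow[l,twoheadrightarrow] \arrow[d,dash] \arrow[r,hook] & \MMR \arrow[d,dash]\\
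\mSym_Q \arrow[r,hook] & \mPi & \mMR \arrow[l,twoheadrightarrow]
\end{tikzcd}
\qquad
\begin{tikzcd}[column sep=small]
\MSym_Q \arrow[d,dash] & \MPeak_Q \arrow[l,twoheadrightarrow] \arrow[d,dash] \arrow[r,hook] & \MMR \arrow[d,dash]\\
\mSym_P \arrow[r,hook] & \mPibar & \mMR \arrow[l]
\end{tikzcd}
\end{equation}
The left columns are spanned by the $K$-theoretic Schur functions $\GQ_\lambda$, $\GP_\lambda$ of Ikeda and Naruse \cite{IN} and their duals $\gp_\lambda$, $\gq_\lambda$ from \cite{NN}. The middle columns are spanned by the multipeak functions $K_\alpha$, $\bar K_\alpha$ of Lewis and Marberg \cite{LM1} and by elements $\pp_\alpha$, $\pq_\alpha$ that deform the classical peak algebra. Marberg identifies all of the pairings and maps in \eqref{sh-diagram} and relates them to a descent-to-peak map $\Theta$. These statements are \cite[Thms.~4.2, 4.7, 4.14, 4.25, 4.26, 4.27 and Prop.~4.24]{M}, and we collect them as Theorem~\ref{main-thm}.

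The proof in \cite{M} treats the objects in turn and rests on several substantial papers. It uses the theory of enriched set-valued $P$-partitions \cite{LM1}, the expansion of $\GQ$-functions into $\GP$-functions \cite{CM}, and Pieri rules from \cite{Len,LM2}. It also uses the Cauchy identity of \cite{LM2}, which is proved there by constructing Bender--Knuth involutions on shifted bar tableaux.

Our proof needs none of these results. Its outside inputs are the unshifted diagram \eqref{k-diagram} and textbook facts about symmetric functions. We write down a group-like series $q(t)$ with coefficients in $\MNSym$, form the kernel $\Omega=q(x_1)q(x_2)\cdots$, and show that
\begin{equation}\label{intro-eq}
\Omega=\sum_\alpha \pp_\alpha K_\alpha=\sum_\alpha \pq_\alpha\bar K_\alpha
\quand
\chi(\Omega)=\sum_\lambda \gp_\lambda \GQ_\lambda=\sum_\lambda \gq_\lambda \GP_\lambda,
\end{equation}
where $\chi:\MNSym\to\MSym$ is the surjection in \eqref{k-diagram}. These four expansions are the four new columns of \eqref{sh-diagram}. One lemma converts each of them into a Hopf duality, and the horizontal maps on the left are just $\chi$ and its adjoint. No structure constants of the new objects have to be computed.

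Several ingredients have precedents. When $\beta=0$, the series $q(t)$ defines the $(1-q)$-transform of Krob, Leclerc, and Thibon \cite{KLT} at $q=-1$. Bergeron, Hivert, and Thibon \cite{BHT} used that transform to derive the classical theory of the peak algebra, and their work is the closest model for our algebraic argument. The passage from a group-like series to a morphism into quasisymmetric functions comes from \cite{ABS,GKLLRT}; see \cite{JL} for a recent use of Cauchy elements of dual Hopf algebras.

For the second half of \eqref{intro-eq} we follow Fomin's method \cite{F} of commuting one-variable operators, which was applied to the unshifted $K$-theoretic Cauchy identity in \cite{GZ,Y}. Our raising operator is the Hecke algebra product of \cite{FK,KN}, and the division into a bulk relation and a boundary relation is standard for lattice models with a reflecting end \cite{S}. The resulting commutation relation is known, as it follows from \cite[Thm.~6.9]{CM} and \cite{LM2}. Its direct proof through Lemmas~\ref{bulk-lem} and \ref{boundary-lem} appears to be new. The fermionic approach of \cite{BIIY,I} concerns the dual functions as defined by the Cauchy identity, rather than by plane partitions.

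Section~\ref{prelim-sect} recalls \eqref{k-diagram} and proves the lemma on kernels. Sections~\ref{K-sect} and \ref{peak-sect} establish the first half of \eqref{intro-eq}, and Sections~\ref{sym-sect} and \ref{comm-sect} the second. A reader willing to quote \cite{LM2}, as is done in \cite{M}, may skip Section~\ref{comm-sect}. The main theorem follows in Section~\ref{dual-sect}. We do not revisit the auxiliary results of \cite{M} on product formulas, free generators, finite spans, and positivity.

\section{Preliminaries}\label{prelim-sect}

Scalars lie in $\ZZ[\beta]$ unless stated otherwise, and we omit the superscript $(\beta)$ used in \cite{M}. Let $\KK$ be either $\QQ[\beta]$ or $\QQ(\beta)$. For a variable $t$, put $\bar t:=-t/(1+\beta t)$, so that $t+\bar t+\beta t\bar t=0$.

\subsection{Completions}

The dual $B^*$ of a free module $B$ is called \defn{linearly compact} (LC). It consists of all possibly infinite linear combinations of the functionals dual to a basis, and these functionals form a \defn{pseudobasis}. The \defn{continuous} maps between LC-modules are the adjoints of linear maps, and the dual of a Hopf algebra is an \defn{LC-Hopf algebra}.

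If $\alpha=(\alpha_1,\dots,\alpha_\ell)$ is a composition, then $\ell(\alpha)=\ell$, $|\alpha|$ is its sum, and $I(\alpha)$ is the set of sums $\alpha_1+\dots+\alpha_j$ with $0<j<\ell$. The series $M_\alpha=\sum_{i_1<\dots<i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell}$ are a pseudobasis for the LC-Hopf algebra $\mQSym$, whose coproduct deconcatenates $\alpha$. The symmetric elements of $\mQSym$ form $\mSym$. This is dual, under the Hall form $\langle\cdot,\cdot\rangle$, to the Hopf algebra $\MSym$ of symmetric functions of bounded degree. We write elements of $\MSym$ in variables $y_1,y_2,\dots$.

\subsection{$K$-theoretic Hopf algebras}

A word is \defn{packed} if its set of letters is $\{1,\dots,m\}$ for some $m\geq0$. A \defn{multipermutation} is a packed word with no two adjacent letters equal. Let $\Des(w)=\{i:w_i>w_{i+1}\}$, and let $\ades(w)$ be the composition $\alpha$ of the length of $w$ with $I(\alpha)=\Des(w)$.

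We use the alphabet $1'<1<2'<2<\cdots$, with $\lceil i'\rceil=\lceil i\rceil=i$. A finite nonempty set $S$ of letters has \defn{weight} $\beta^{|S|-1}\prod_{s\in S}x_{\lceil s\rceil}$, and the weight of a family of sets is the product of their weights. Write $S\preceq T$ if $\max S\leq\min T$. For $|\alpha|=n$, let $L_\alpha$ be the total weight of the sequences $S_1\preceq\dots\preceq S_n$ of sets of unprimed letters with $S_i\cap S_{i+1}=\varnothing$ for $i\in I(\alpha)$.

The following is all that we need about \eqref{k-diagram}. It is proved in \cite{LP} for $\beta=1$, and the general case follows by rescaling, as explained in \cite[\S3]{M}.

\begin{theorem}[{\cite[\S\S4, 5, 7, 8]{LP}}]\label{lp-thm}
There is an LC-Hopf algebra $\mMR$ with a pseudobasis $\{[w]\}$ indexed by multipermutations, in which
\begin{equation}\label{coprod-eq}
\Delta[w_1\cdots w_n]=\sum_{i=0}^n[w_1\cdots w_i]\otimes[w_{i+1}\cdots w_n]+\beta\sum_{i=1}^n[w_1\cdots w_i]\otimes[w_i\cdots w_n].
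\end{equation}
Here subwords are relabeled in an order-preserving way to make them packed. Let $\MMR$ be the dual Hopf algebra, with dual basis $\{w^*\}$. The elements $R_\alpha=\sum_{\ades(w)=\alpha}w^*$ are a basis for a Hopf subalgebra $\MNSym$. The $L_\gamma$ are a pseudobasis for $\mQSym$, and the form $\langle R_\alpha,L_\gamma\rangle=\delta_{\alpha\gamma}$ makes $\MNSym$ dual to $\mQSym$.
\end{theorem}

If a packed word $u$ is made from a multipermutation $w$ by inserting $k$ repetitions of letters in place, then set $u^*:=\beta^kw^*$. In \cite{M}, this element is labeled by the set composition with blocks $\{j:u_j=i\}$.

Let $\chi:\MNSym\to\MSym$ be the Hopf morphism adjoint to $\mSym\hookrightarrow\mQSym$, and define
\[
H(t):=1+\sum_{n\geq1}R_{(n)}t^n\quand E(t):=1+\sum_{n\geq1}R_{(1^n)}t^n .
\]
Since $L_\gamma(t,0,0,\dots)$ is $t^{|\gamma|}$ if $\ell(\gamma)\leq1$ and zero otherwise, we have $\langle H(t),g\rangle=g(t,0,0,\dots)$ for $g\in\mQSym$. Evaluation is multiplicative, so $H(t)$ is \defn{group-like}, meaning that $\Delta H(t)=H(t)\otimes H(t)$. The same formula shows that $\chi(H(t))=\prod_j(1-ty_j)^{-1}$.

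\subsection{Cauchy kernels}

Write $\alpha<\gamma$ if $|\alpha|<|\gamma|$, or if $|\alpha|=|\gamma|$ and $\alpha$ is lexicographically larger. A family $\{F_\alpha\}\subset\mQSym$, indexed by some set of compositions, is \defn{triangular} if each $F_\alpha$ is a power of $2$ times $M_\alpha$ plus a combination of $M_\gamma$ with $\gamma>\alpha$. It is \defn{unitriangular} if these powers of $2$ are all $1$. Induction along $<$ gives the following:
\begin{itemize}
\item[($*$)] If $\{F_\alpha\}$ is triangular, then each $a_\alpha$ is a finite $\KK$-linear combination of the monomial coefficients of $\sum_\alpha a_\alpha F_\alpha$. In the unitriangular case it is a $\ZZ[\beta]$-linear combination.
\end{itemize}

\begin{lemma}\label{kernel-lem}
Let $A$ be a Hopf algebra that is free as a module, and let $q(t)=1+\sum_{n\geq1}q_nt^n\in A[[t]]$ be group-like. Suppose that
\[
\Omega:=q(x_1)q(x_2)\cdots=\sum_\alpha a_\alpha F_\alpha=\sum_\alpha b_\alpha\bar F_\alpha ,
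\]
where $\{F_\alpha\}$ is triangular, $\{\bar F_\alpha\}$ is unitriangular, $\{a_\alpha\}$ is part of a basis of $A$, and $\{b_\alpha\}\subset A$ is linearly independent. Let $A_P$ be the span of the $a_\alpha$ and let $A_Q$ be the span of the $b_\alpha$.
\begin{enumerate}
\item[(a)] The $q_n$ generate $A_Q$ as an algebra, and $A_P=A\cap\KK A_Q$. Both are Hopf subalgebras of $A$.
\item[(b)] The map $\phi\mapsto\phi(\Omega)$ embeds $A_P^*$ and $A_Q^*$ as LC-Hopf subalgebras of $\mQSym$, with pseudobases $\{F_\alpha\}$ and $\{\bar F_\alpha\}$ respectively. The first image is contained in the second.
\item[(c)] The resulting dualities, given by $[f,\phi(\Omega)]:=\phi(f)$, satisfy $[a_\alpha,F_\gamma]=[b_\alpha,\bar F_\gamma]=\delta_{\alpha\gamma}$. They become the same duality over $\KK$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Omega=\sum_\gamma q_\gamma M_\gamma$, where $q_\gamma:=q_{\gamma_1}q_{\gamma_2}\cdots$. Each $q_\gamma$ therefore lies in $A_P$ and in $A_Q$. By ($*$), the $q_\gamma$ span $A_Q$, and they span $\KK A_P$ over $\KK$. The algebra $A_Q$ is a Hopf subalgebra because $q(t)$ is group-like and the antipode sends it to $q(t)^{-1}$. As $A_P$ is spanned by part of a basis, we have $A_P=A\cap\KK A_P=A\cap\KK A_Q$, and likewise $A_P\otimes A_P=(A\otimes A)\cap\KK(A_Q\otimes A_Q)$. So $A_P$ is a Hopf subalgebra too.

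The continuous map $\phi\mapsto\sum_\gamma\phi(q_\gamma)M_\gamma$ preserves products because $\Delta\Omega=\Omega\otimes\Omega$, and coproducts because $q_\gamma q_{\gamma'}=q_{\gamma\gamma'}$. It clearly preserves units and counits, so it is a Hopf morphism. It sends the functional dual to $a_\alpha$ to $F_\alpha$, and the functional dual to $b_\alpha$ to $\bar F_\alpha$. It is injective by ($*$). Restricting $\phi$ from $A_P$ to $A_Q$ does not change $\phi(\Omega)$, and this restriction is bijective over $\KK$ since $\KK A_P=\KK A_Q$.
\end{proof}

\section{Shifted $K$-theoretic Hopf algebras}

We now define the objects in \eqref{sh-diagram} and check the hypotheses of Lemma~\ref{kernel-lem}, first for $A=\MNSym$ and then for $A=\MSym$.

\subsection{Multipeak quasisymmetric functions}\label{K-sect}

A \defn{peak composition} has all parts at least $2$, except possibly the last. A composition $\alpha$ of $n$ cuts any sequence of length $n$ into consecutive \defn{segments} of lengths $\alpha_1,\alpha_2,\dots$.

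\begin{definition}\label{K-def}
For a peak composition $\alpha$ of $n$, let $K_\alpha$ be the total weight of the sequences $S_1\preceq\dots\preceq S_n$ in which any common letter of $S_i$ and $S_{i+1}$ is primed if $i\in I(\alpha)$ and unprimed otherwise. Let $\bar K_\alpha$ be the total weight of those sequences in which the first set of each segment has no primed letters. Let $\mPi$ and $\mPibar$ be the modules with pseudobases $\{K_\alpha\}$ and $\{\bar K_\alpha\}$.
\end{definition}

The identity in the next lemma is \cite[Cor.~4.17]{LM1}. We give a direct proof.

\begin{lemma}\label{K-lem}
If $\ell=\ell(\alpha)$ then $K_\alpha=\sum_{\delta\in\{0,1\}^\ell}2^{\ell-|\delta|}\beta^{|\delta|}\bar K_{\alpha+\delta}$. The family $\{\bar K_\alpha\}$ is unitriangular and the family $\{K_\alpha\}$ is triangular.
\end{lemma}

\begin{proof}
In the $j$th segment, call the first set \emph{free} in the sum for $K_\alpha$, and call the first $1+\delta_j$ sets free in the sum for $\bar K_{\alpha+\delta}$. Fix all other sets. A fixed set separates the free sets of consecutive segments, so we can treat one segment at a time.

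A preceding set with maximum $i'$ or $i-1$ allows exactly the free letters that are at least $i'$. A following set with minimum $i$ or $(i+1)'$ allows exactly those that are at most $i$. The available letters thus form $J\cup J'$, where $J$ is an interval of integers and $J'$ is its primed copy. Let $G$ be the total weight of the nonempty finite subsets of $J$. A single free set contributes $2G+\beta G^2$ to $K_\alpha$ and $G$ to $\bar K_{\alpha+\delta}$. It remains to show that two free sets $S\preceq T$, with $S\subseteq J$ and $T\subseteq J\cup J'$, contribute $G^2$.

Group the pairs $(S,T)$ by $m=\lceil\min T\rceil$, and group the pairs $(X,Y)$ counted by $G^2$ by $m=\max(\min X,\min Y)$. In both cases the group labeled by $m\in J$ has weight
\[
\bigl(x_m^2+2x_m(1+\beta x_m)G_{<m}\bigr)\prod_{m<i\in J}(1+\beta x_i)^2,
\]
where $G_{<m}$ is the part of $G$ using only letters less than $m$. The term $x_m^2$ comes from $S=\{m\}$, or from $\min X=\min Y$. Otherwise the factor $2$ records whether $\min T$ is primed, or which of $X$ and $Y$ has the larger minimum. This proves the identity.

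In $\bar K_\alpha$, all letters in the $j$th segment are at least $j$. Hence the first term of $\bar K_\alpha$ in the order $<$ is $M_\alpha$, with coefficient $1$. By the identity, the first term of $K_\alpha$ is $2^\ell M_\alpha$.
\end{proof}

\subsection{Multipeak noncommutative symmetric functions}\label{peak-sect}

For a composition $\gamma$, let $\Lambda(\gamma)$ be the peak composition of $|\gamma|$ with $I(\Lambda(\gamma))=\{i\in I(\gamma):i>1,\ i-1\notin I(\gamma)\}$. For a packed word $w$, put $\apeak(w):=\Lambda(\ades(w))$. If $w$ is a multipermutation, then $I(\apeak(w))$ is its set of \defn{peaks}, the indices $i$ with $w_{i-1}<w_i>w_{i+1}$. Each segment of $w$ cut out by $\apeak(w)$ then contains exactly one \defn{valley}, that is, a letter smaller than all of its neighbors.

\begin{definition}
For a peak composition $\alpha$, let
\[
\pp_\alpha:=\sum_{\apeak(w)=\alpha}w^*=\sum_{\Lambda(\gamma)=\alpha}R_\gamma
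\quand
\pq_\alpha:=\sum_{\apeak(u)=\alpha}2^{\ell(\alpha)-o(u)}u^* .
\]
Here $w$ runs over multipermutations, while $u$ runs over the packed words made from a multipermutation by doubling some number $o(u)$ of distinct valleys. Let $\MPeak_P$ and $\MPeak_Q$ be the spans of $\{\pp_\alpha\}$ and $\{\pq_\alpha\}$.
\end{definition}

Doubling the $j$th valley adds one to the $j$th part of $\apeak$. So, as observed in \cite[Lem.~4.13]{M},
\begin{equation}\label{pq-eq}
\pq_\alpha=\sum_{\delta\in\{0,1\}^{\ell(\alpha)}}2^{\ell(\alpha)-|\delta|}\beta^{|\delta|}\pp_{\alpha-\delta},
\end{equation}
where terms not indexed by peak compositions are zero. The $\pp_\alpha$ are sums over disjoint nonempty sets of $R_\gamma$, so they are part of a basis of $\MNSym$. By \eqref{pq-eq}, the $\pq_\alpha$ are linearly independent.

From now on, let
\[
q(t):=E(t)H(t)\quand\Omega:=q(x_1)q(x_2)\cdots .
\]

\begin{proposition}\label{nc-prop}
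The series $q(t)$ equals $H(\bar t)^{-1}H(t)$ and is therefore group-like. For every multipermutation $w$ we have $\langle\Omega,[w]\rangle=K_{\apeak(w)}$. Consequently
\[
\Omega=\sum_\alpha\pp_\alpha K_\alpha=\sum_\alpha\pq_\alpha\bar K_\alpha .
\]
\end{proposition}

\begin{proof}
Suppose $w$ has length $n>0$. By \eqref{coprod-eq}, the value $\langle E(t)H(s),[w]\rangle$ counts the ways of cutting $w$ into a decreasing word followed by an increasing word, possibly sharing one letter. There are none if $w$ has a peak. Otherwise $w$ has a single valley, say in position $v$, and we can cut before, after, or through it. This gives
\[
\langle E(t)H(s),[w]\rangle=t^{v-1}s^{n-v}(s+t+\beta st).
\]
Taking $s=\bar t$ shows that $E(t)H(\bar t)=1$. Taking $s=t$ shows that $\langle q(t),[w]\rangle$ is $(2+\beta t)t^n$ if $w$ has no peak, and zero otherwise.

Iterating \eqref{coprod-eq} gives, for any $f_1,\dots,f_k\in\MMR$,
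\begin{equation}\label{iter-eq}
\langle f_1\cdots f_k,[w]\rangle=\sum_{S_1\preceq\dots\preceq S_n}\beta^{|S_1|+\dots+|S_n|-n}\prod_{j=1}^k\langle f_j,[w^j]\rangle .
\end{equation}
Here the $S_i$ are nonempty subsets of $\{1,\dots,k\}$, and $w^j$ is the consecutive subword formed by the $w_i$ with $j\in S_i$. The peaks of $w^j$ are the peaks of $w$ in its interior. Taking $f_j=q(x_j)$, we see that $\langle\Omega,[w]\rangle$ depends only on $\alpha=\apeak(w)$. We may therefore assume that $\Des(w)=I(\alpha)$.

Now apply \eqref{iter-eq} to $E(x_1)H(x_1)E(x_2)H(x_2)\cdots$, labeling the factors by $1',1,2',2,\dots$. A term survives exactly when the subwords with primed labels decrease and those with unprimed labels increase. This is the condition in Definition~\ref{K-def}, so $\langle\Omega,[w]\rangle=K_\alpha$. Hence $\Omega=\sum_ww^*K_{\apeak(w)}=\sum_\alpha\pp_\alpha K_\alpha$. The last expansion follows on comparing Lemma~\ref{K-lem} with \eqref{pq-eq}.
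\end{proof}

\subsection{Shifted symmetric functions}\label{sym-sect}

We identify a strict partition $\lambda$ with its shifted diagram $\{(r,c):r\leq c<r+\lambda_r\}$, drawn with row $1$ at the bottom. The box $(r,c)$ lies on \defn{diagonal} $c-r$.

A \defn{shifted set-valued tableau} fills $\lambda$ with finite nonempty sets of letters that increase under $\preceq$ along rows and columns. No primed letter may appear twice in a row, and no unprimed letter twice in a column. A \defn{shifted reverse plane partition} fills $\lambda$ with single letters that weakly increase along rows and columns. Its weight is $\prod_i y_i^{d_i}$ times $(-\beta)^{|\lambda|-\sum_i d_i}$, where $d_i$ is the number of columns containing $i$ plus the number of rows containing $i'$.

\begin{definition}
Let $\GQ_\lambda$ be the total weight of the shifted set-valued tableaux of shape $\lambda$, and let $\GP_\lambda$ count only those with no primed letter on diagonal $0$. Let $\gq_\lambda$ be the total weight of the shifted reverse plane partitions of shape $\lambda$, and let $\gp_\lambda$ count only those with no unprimed letter on diagonal $0$. Let $\mSym_Q$ and $\mSym_P$ have pseudobases $\{\GQ_\lambda\}$ and $\{\GP_\lambda\}$, and let $\MSym_Q$ and $\MSym_P$ be the spans of $\{\gq_\lambda\}$ and $\{\gp_\lambda\}$.
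\end{definition}

We do not assume that these series are symmetric, although $\GP_\lambda$ and $\GQ_\lambda$ are visibly quasisymmetric. The lowest-degree part of $\GP_\lambda$ and the highest-degree part of $\gp_\lambda$ count ordinary marked shifted tableaux, and both equal the Schur function $P_\lambda$. For $\GQ_\lambda$ and $\gq_\lambda$ one gets $Q_\lambda=2^{\ell(\lambda)}P_\lambda$. Recall that $P_\lambda$ is the monomial symmetric function $m_\lambda$ plus lexicographically smaller terms \cite[\S III.8]{Mac}. Thus $\{\GP_\lambda\}$ is unitriangular, $\{\GQ_\lambda\}$ is triangular, and $\{\gq_\lambda\}$ is linearly independent.

The next theorem is the main result of \cite{LM2}. We prove it in Section~\ref{comm-sect}.

\begin{theorem}\label{cauchy-thm}
It holds that $\displaystyle\sum_\lambda\gp_\lambda(y)\GQ_\lambda(x)=\sum_\lambda\gq_\lambda(y)\GP_\lambda(x)=\prod_{i,j}\frac{1-\bar x_iy_j}{1-x_iy_j}$.
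\end{theorem}

By Proposition~\ref{nc-prop}, the product on the right is $\chi(\Omega)$. By ($*$), it follows that $\gp_\lambda$ and $\gq_\lambda$ lie in $\MSym$. In view of their leading terms, the $\gp_\lambda$ together with the $m_\mu$ for non-strict $\mu$ form a basis of $\MSym$.

\subsection{A commutation relation}\label{comm-sect}

It is enough to prove Theorem~\ref{cauchy-thm} for $\beta=-1$, as the substitutions $x_i\mapsto-\beta x_i$ and $y_j\mapsto-y_j/\beta$ recover the general case. So in this section $\beta=-1$ and $1-\bar x=(1-x)^{-1}$. We handle both sums at once using a parameter $\eps\in\{0,1\}$, with $0^0=1$. Let $(G_\lambda,g_\lambda)$ stand for $(\GQ_\lambda,\gp_\lambda)$ if $\eps=0$, and for $(\GP_\lambda,\gq_\lambda)$ if $\eps=1$.

We work with matrices indexed by strict partitions. For $i\geq0$, let $u_i[\mu,\nu]$ be $1$ if $\nu$ is $\mu$ with a box added on diagonal $i$, be $-1$ if $\nu=\mu$ has a removable box on diagonal $i$, and be $0$ otherwise. Then $u_i^2=-u_i$, so $h_i=h_i(x):=1+xu_i$ has inverse $h_i(\bar x)$. Set
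\[
U_n(x):=h_n\cdots h_1\,h_0^{2-\eps}\,h_1\cdots h_n\quand U(x):=\lim_{n\to\infty}U_n(x).
\]
The entry $U_n(x)[\mu,\nu]$ is constant for $n\geq\nu_1$, and it is divisible by $x^{|\nu|-|\mu|}$. Next let
\[
C[\mu,\nu]:=\eps^{\ell(\mu)-\ell(\nu)}y^{\#\text{columns of }\mu/\nu}\quand B[\mu,\nu]:=y^{\#\text{rows of }\mu/\nu}
\]
for $\nu\subseteq\mu$, counting only nonempty columns and rows. All other entries are zero. Set $D=D(y):=CB$. Modulo any power of the $x$-variables, each row of these matrices has finite support, so their products are defined and associative.

\begin{lemma}\label{transfer-lem}
We have
\[
G_\lambda(x_1,\dots,x_m)=\bigl(U(x_1)\cdots U(x_m)\bigr)[\emptyset,\lambda]
\quand
g_\lambda(y_1,\dots,y_n)=\bigl(D(y_n)\cdots D(y_1)\bigr)[\lambda,\emptyset].
\]
\end{lemma}

\begin{proof}
The second formula removes the letters $n,n',\dots,1,1'$ from a reverse plane partition in turn.

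For the first, expand the product. Read $x_ku_i$ as an instruction to write a letter on diagonal $i$, either in a new box or, with a sign, in a removable box that is already occupied. The letter is $k'$ in the factors $\cdots h_1h_0^{1-\eps}$ of $U(x_k)$, and $k$ in the factors $h_0h_1\cdots$. Letters are thus written in increasing order, at most once per diagonal. Copies of a primed letter move toward diagonal $0$, and copies of an unprimed letter move away from it.

Such a filling arises, necessarily in one way, exactly when each box is finished before the boxes to its right and above it are begun. This says that rows and columns increase under $\preceq$, with only unprimed letters repeated in a row and only primed letters repeated in a column. Those conditions already prevent a letter from repeating on a diagonal.
\end{proof}

The boundary of $\mu$ is a path that starts at the upper right corner of position $(\ell(\mu),\ell(\mu))$, moves right and down, and ends by running along the bottom of row $1$. Number its edges $1,2,3,\dots$. Edge $j$ separates diagonals $j-1$ and $j$. It is vertical (V) if $j$ is a part of $\mu$, and horizontal (H) otherwise. For $i\geq1$, a box on diagonal $i$ is addable when edges $i,i+1$ have type VH, and removable when they have type HV.

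For $\nu\subseteq\mu$, call an edge \defn{shared} if it lies on both boundaries. The column through a horizontal edge of either path misses $\mu/\nu$ exactly when that edge is shared. The same is true of rows and vertical edges. Define
\[
C_j[\mu,\nu]:=c_j\cdot C[\mu,\nu],\qquad
c_j:=\begin{cases}0&\text{if edge $j$ of $\mu$ is vertical,}\\ y&\text{if it is horizontal and shared,}\\ 1&\text{otherwise.}\end{cases}
\]
Define $B_j$ from $B$ in the same way, with horizontal and vertical exchanged. Finally let
\[
D_j(x):=(C-xC_j)(B-\bar xB_j).
\]

\begin{lemma}\label{bulk-lem}
If $i\geq1$ then $h_i(x)D_{i+1}(x)=D_i(x)h_i(x)$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{local-eq}
u_iC-Cu_i=C_{i+1}-C_i\quand u_iC_{i+1}=C_iu_i=0 .
\end{equation}
Since $u_i$ preserves lengths, the powers of $\eps$ play no role. The entry $(Cu_i)[\mu,\nu]$ equals $C[\mu,\nu-\square]-C[\mu,\nu]$ if $\nu$ has a removable box $\square$ on diagonal $i$, and is zero otherwise. The same holds with $C_i$ in place of $C$.

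First suppose $\nu\not\subseteq\mu$. The $[\mu,\nu]$ entries of $u_iC$, $Cu_i$, and $C_iu_i$ vanish unless $\nu\setminus\mu$ is a single box on diagonal $i$. In that case the first two entries are equal, as both are the weight of the skew shape $\mu\setminus\nu$. The third is zero because edge $i$ of $\mu$ is vertical.

Now suppose $\nu\subseteq\mu$. Removing $\square$ from $\nu$ multiplies $C[\mu,\nu]$ by $y$ if edge $i$ is shared, and this changes $c_i$ from $y$ to $1$. If edge $i$ is not shared, then neither quantity changes. So $(C_iu_i)[\mu,\nu]=0$, and as multiples of $C[\mu,\nu]$ the other entries are
\[
\begin{array}{c|cccc}
\text{edges $i,i+1$ of }\mu&\mathrm{VV}&\mathrm{VH}&\mathrm{HV}&\mathrm{HH}\\\hline
(u_iC)[\mu,\nu]&0&c_{i+1}&-1&0\\
(Cu_i)[\mu,\nu]&0&0&c_i-1&c_i-c_{i+1}
\end{array}
\]
In case HV, we use that $\nu$ has type HV whenever edge $i$ is shared. In case HH, if edge $i+1$ is shared then so is edge $i$, and edge $i$ alone is shared exactly when $\square$ exists and has a shared top edge. In each column the difference is $c_{i+1}-c_i$.

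Lastly, $u_i[\mu,\kappa]\neq0$ forces edge $i+1$ of $\kappa$ to be vertical, so $u_iC_{i+1}=0$. This proves \eqref{local-eq}.

The argument only involves edges $i$ and $i+1$. Its mirror image exchanges rows with columns and edge $i$ with edge $i+1$, and gives $u_iB-Bu_i=B_i-B_{i+1}$ and $u_iB_i=B_{i+1}u_i=0$. The two sets of relations say that
\[
h_i(x)(C-xC_{i+1})=(C-xC_i)h_i(x)\quand h_i(x)(B-xB_i)=(B-xB_{i+1})h_i(x).
\]
Replacing $x$ by $\bar x$ in the second gives $h_i(x)(B-\bar xB_{i+1})=(B-\bar xB_i)h_i(x)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{boundary-lem}
We have $h_0(x)^{2-\eps}D_1(x)=D_1(\bar x)h_0(x)^{2-\eps}$.
\end{lemma}

\begin{proof}
Pair each strict partition $\mu$ having no part $1$ with the partition $\mu^+$ formed by appending a part $1$. This divides our matrices into $2\times2$ blocks, with rows $\mu,\mu^+$ and columns $\nu,\nu^+$. Put $a=1-x$ and $r=a^{2-\eps}$. For both values of $\eps$,
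\begin{equation}\label{r-eq}
r(\eps+a^{-1})=\eps+a .
\end{equation}
The matrix $h_0(x)^{2-\eps}$ is block diagonal, and each diagonal block is $Z=\left(\begin{smallmatrix}1&1-r\\0&r\end{smallmatrix}\right)$.

The $(\mu,\nu)$ blocks of $C-xC_1$ and $B-\bar xB_1$ vanish unless $\nu\subseteq\mu$. Suppose that $\nu\subseteq\mu$ and $\ell(\nu)=\ell(\mu)$. Then the box $\mu^+/\mu$ occupies a new row and a new column of the skew shape, and edge $1$ is shared for the pairs $(\mu,\nu)$ and $(\mu^+,\nu^+)$ only. The two blocks are $C[\mu,\nu]\,X$ and $B[\mu,\nu]\,Y$, where
\[
X=\mat{1-xy}{0}{\eps y}{1}\quand Y=\mat{1}{0}{y/a}{1-\bar xy}.
\]

Suppose instead that $\ell(\nu)<\ell(\mu)$. Then edge $1$ is never shared. The box $\mu^+/\mu$ occupies a new row but not a new column, while the box $\nu^+/\nu$ is alone in its column of $\mu/\nu$ but not in its row. The two blocks are $C[\mu,\nu^+]$ and $B[\mu,\nu]$ times
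\[
\mat{\eps ya}{a}{\eps^2y}{\eps}=VX\quand\mat{1}{1}{y/a}{y/a}=YW,
\qquad\text{where }V=\mat{0}{a}{0}{\eps},\quad W=\mat1100 .
\]

We also have $XY=1-y+yN$ for $N=\left(\begin{smallmatrix}a&0\\ \eps+1/a&1/a\end{smallmatrix}\right)$. Every block of $D_1(x)$ therefore lies in the $\ZZ[y]$-algebra generated by $V$, $N$, and $W$. Replacing $x$ by $\bar x$ inverts $a$, so it suffices to check that $ZM(a)=M(a^{-1})Z$ for these three matrices. By \eqref{r-eq}, the two sides are both equal to
\[
\mat{0}{r/a}{0}{\eps r},\qquad\mat{1/a}{(1-r)/a}{\eps+a}{r/a},\qquad\mat1100
\]
for $M=V$, $N$, and $W$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cauchy-thm}]
Replacing $x$ by $\bar x$ in Lemma~\ref{bulk-lem} gives $h_i(x)D_i(\bar x)=D_{i+1}(\bar x)h_i(x)$. The two lemmas now let us move $D_{n+1}(x)$ through $U_n(x)$ one factor at a time. Its index falls to $1$, its argument changes to $\bar x$, and its index rises again:
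\[
U_n(x)D_{n+1}(x)=D_{n+1}(\bar x)U_n(x).
\]
If $\lambda_1\leq n$, then edge $n+1$ of $\lambda$ is horizontal and shared with every $\kappa\subseteq\lambda$. Row $\lambda$ of $D_{n+1}(x)$ is then $1-xy$ times row $\lambda$ of $D$. If $\lambda_1>n$, then $U_n(x)[\mu,\lambda]$ is divisible by $x^{n+1-|\mu|}$. Letting $n\to\infty$ in each entry yields
\[
(1-xy)\,U(x)D(y)=(1-\bar xy)\,D(y)U(x).
\]
By Lemma~\ref{transfer-lem}, the sum $\sum_\lambda G_\lambda(x_1,\dots,x_m)g_\lambda(y_1,\dots,y_n)$ is the $[\emptyset,\emptyset]$ entry of
\[
U(x_1)\cdots U(x_m)D(y_n)\cdots D(y_1)=\prod_{i,j}\frac{1-\bar x_iy_j}{1-x_iy_j}\cdot D(y_n)\cdots D(y_1)U(x_1)\cdots U(x_m).
\]
The matrix product on the right has $[\emptyset,\emptyset]$ entry $1$.
\end{proof}

\subsection{Duality}\label{dual-sect}

We return to general $\beta$ and write $\pp_n$ for $\pp_{(n)}$, and similarly for the other families. Let $\Theta:\mQSym\to\mPi$ be the continuous map with $\Theta(L_\gamma)=K_{\Lambda(\gamma)}$.

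Let $\zeta_<$ and $\zeta_>$ be the continuous maps on $\mMR$ that send $[w_1\cdots w_n]$ to $t^n$ if $w$ is increasing or decreasing, respectively, and to zero otherwise. Their convolution $\zeta_{>|<}$ is $\langle E(t)H(t),\cdot\rangle=\langle q(t),\cdot\rangle$. Let $\zeta_{\mathsf Q}(g):=g(t,0,0,\dots)$ for $g\in\mQSym$.

\begin{theorem}[Marberg \cite{M}]\label{main-thm}
The diagrams \eqref{sh-diagram} have the following properties.
\begin{enumerate}
\item[(a)] There are inclusions of Hopf algebras $\MPeak_Q\subset\MPeak_P\subset\MNSym$ and $\MSym_Q\subset\MSym_P\subset\MSym$, and of LC-Hopf algebras $\mPi\subset\mPibar\subset\mQSym$ and $\mSym_Q\subset\mSym_P\subset\mSym$.
\item[(b)] The left and middle columns are dual pairs under the forms with
\[
[\gp_\lambda,\GQ_\mu]=[\gq_\lambda,\GP_\mu]=\delta_{\lambda\mu}\quand[\pp_\alpha,K_\gamma]=[\pq_\alpha,\bar K_\gamma]=\delta_{\alpha\gamma}.
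\]
Over $\KK$, the corresponding columns of the two diagrams coincide, as do their forms.
\item[(c)] The inclusions of $\MPeak_P$ and $\MPeak_Q$ in $\MMR$ both have adjoint $\Psi:[w]\mapsto K_{\apeak(w)}$. This is the unique morphism of LC-Hopf algebras $\mMR\to\mQSym$ with $\zeta_{\mathsf Q}\circ\Psi=\zeta_{>|<}$.
\item[(d)] We have $\mSym_Q\subset\mPi$ and $\mSym_P\subset\mPibar$. The adjoint of the first inclusion is the unique algebra morphism $\MPeak_P\to\MSym_P$ with $\pp_n\mapsto\gp_n$ for all $n$. It sends $\pq_n\mapsto\gq_n$ and restricts to the adjoint $\MPeak_Q\to\MSym_Q$ of the second inclusion. Both adjoints are surjective.
\item[(e)] The map $\Theta$ is a surjective morphism of LC-Hopf algebras that sends $\mSym$ onto $\mSym_Q$. We have $[f,\Theta(g)]=\langle f,g\rangle$ for $f\in\MPeak_P$ and $g\in\mQSym$, and also for $f\in\KK\,\MSym_P$ and $g\in\mSym$.
\end{enumerate}
\end{theorem}

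\begin{proof}
(a) and (b). Apply Lemma~\ref{kernel-lem} to $A=\MNSym$ and $q(t)$ using Proposition~\ref{nc-prop}. Then apply it to $A=\MSym$ and $\chi(q(t))$ using Theorem~\ref{cauchy-thm}. The remaining hypotheses were checked in Sections~\ref{K-sect}--\ref{sym-sect}. Every series $\phi(\chi(\Omega))$ is symmetric because $\MSym$ is commutative.

(c) Under the identification in Lemma~\ref{kernel-lem}, the adjoint of either inclusion is $\Psi=\langle\Omega,\cdot\rangle$, which Proposition~\ref{nc-prop} evaluates. It is a Hopf morphism with $\zeta_{\mathsf Q}\circ\Psi=\langle q(t),\cdot\rangle$. For uniqueness, note that evaluation at $x_1,\dots,x_k$ is the iterated coproduct followed by $\zeta_{\mathsf Q}^{\otimes k}$. Any morphism as in (c) must therefore agree with $\langle q(x_1)\cdots q(x_k),\cdot\rangle$ in the first $k$ variables.

(d) By Lemma~\ref{kernel-lem}(a), the map $\chi$ sends $\MPeak_Q$ onto $\MSym_Q$, and hence sends $\MPeak_P$ into $\MSym_P$. An element $F$ of $\mSym_Q$ has the form $\phi(\chi(\Omega))$ with $\phi\in\MSym_P^*$. Then $F=(\phi\circ\chi)(\Omega)$ lies in $\mPi$, and
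\[
[f,F]=\phi(\chi(f))=[\chi(f),F]\qquad\text{for }f\in\MPeak_P .
\]
So the first inclusion holds and has adjoint $\chi$. The same argument applies to the second.

Now set $x=(t,0,0,\dots)$ in \eqref{intro-eq}. Only terms indexed by at most one part survive. For $n\geq1$, the series $K_n$ and $\GQ_n$ become $(2+\beta t)t^n$, while $\bar K_n$ and $\GP_n$ become $t^n$. Thus
\begin{equation}\label{one-var-eq}
q(t)=1+(2+\beta t)\sum_{n\geq1}\pp_nt^n=1+\sum_{n\geq1}\pq_nt^n ,
\end{equation}
and $\chi(q(t))$ is given by the same formulas with $\gp_n$ and $\gq_n$. Hence $\chi(\pp_n)=\gp_n$ and $\chi(\pq_n)=\gq_n$. The $\pp_n$ generate $\KK\,\MPeak_P$ by \eqref{one-var-eq} and Lemma~\ref{kernel-lem}(a), which gives uniqueness.

It remains to see that the $\gp_n$ generate $\MSym_P$. Let $\mu$ be a strict partition with $\ell$ parts. The coefficient of $x^\mu$ in Theorem~\ref{cauchy-thm} shows that $\gq_{\mu_1}\cdots\gq_{\mu_\ell}$ is $2^\ell\gp_\mu$ plus a combination of $\gp_\lambda$ with $\lambda<\mu$. The product $\gp_{\mu_1}\cdots\gp_{\mu_\ell}$ lies in $\MSym_P$, and its highest-degree part is that of the previous product divided by $2^\ell$. It therefore equals $\gp_\mu$ plus a $\ZZ[\beta]$-linear combination of $\gp_\lambda$ with $\lambda<\mu$. Induction along $<$ finishes the argument.

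(e) Since $\langle\pp_\alpha,L_\gamma\rangle=\delta_{\alpha,\Lambda(\gamma)}$, we have $\Theta(g)=\langle\Omega,g\rangle$. So $\Theta$ is adjoint to $\MPeak_P\hookrightarrow\MNSym$. If $g$ is symmetric, then $\Theta(g)=\langle\chi(\Omega),g\rangle$, so $\Theta$ restricts to the adjoint of $\MSym_P\hookrightarrow\MSym$. This gives the Hopf property and both pairing identities. The two adjoints are surjective because $\MPeak_P$ and $\MSym_P$ are direct summands.
\end{proof}

\begin{remark*}
The arrow $\mMR\to\mPibar$ is drawn in \cite{M} as a surjection. By part (c) its image is $\mPi$, which does not contain $\bar K_1$ since $x_1$ has an even coefficient in every $K_\alpha$. This arrow becomes surjective once scalars are extended to $\KK$.
\end{remark*}

\begin{thebibliography}{99}\small

\bibitem{ABS} M. Aguiar, N. Bergeron, and F. Sottile, Combinatorial Hopf algebras and generalized Dehn--Sommerville relations, \emph{Compos. Math.} 142 (2006), 1--30.

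\bibitem{BHT} N. Bergeron, F. Hivert, and J.-Y. Thibon, The peak algebra and the Hecke--Clifford algebras at $q=0$, \emph{J. Combin. Theory Ser. A} 107 (2004), 1--19.

\bibitem{BIIY} K. Brahma, T. Ikeda, S. Iwao, and Y. Yang, Neutral-fermion constructions of factorial $gp$- and $gq$-functions, arXiv:2603.20865.

\bibitem{CM} Y.-C. Chiu and E. Marberg, Expanding $K$-theoretic Schur $Q$-functions, \emph{Algebr. Comb.} 6 (2023), 1419--1445.

\bibitem{F} S. Fomin, Schur operators and Knuth correspondences, \emph{J. Combin. Theory Ser. A} 72 (1995), 277--292.

\bibitem{FK} S. Fomin and A. N. Kirillov, Yang--Baxter equation, symmetric functions and Grothendieck polynomials, arXiv:hep-th/9306005.

\bibitem{GKLLRT} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh, and J.-Y. Thibon, Noncommutative symmetric functions, \emph{Adv. Math.} 112 (1995), 218--348.

\bibitem{GZ} A. Gunna and P. Zinn-Justin, Vertex models for canonical Grothendieck polynomials and their duals, arXiv:2009.13172.

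\bibitem{IN} T. Ikeda and H. Naruse, $K$-theoretic analogues of factorial Schur $P$- and $Q$-functions, \emph{Adv. Math.} 243 (2013), 22--66.

\bibitem{I} S. Iwao, Generating functions of dual $K$-theoretic $P$- and $Q$-functions and boson--fermion correspondence, arXiv:2301.12741.

\bibitem{JL} N. Jing and N. Liu, A skew Murnaghan--Nakayama rule for Hopf dual pairs, arXiv:2606.15138.

\bibitem{KN} A. N. Kirillov and H. Naruse, Construction of double Grothendieck polynomials of classical types using IdCoxeter algebras, arXiv:1504.08089.

\bibitem{KLT} D. Krob, B. Leclerc, and J.-Y. Thibon, Noncommutative symmetric functions II: transformations of alphabets, \emph{Internat. J. Algebra Comput.} 7 (1997), 181--264.

\bibitem{LP} T. Lam and P. Pylyavskyy, Combinatorial Hopf algebras and $K$-homology of Grassmannians, \emph{Int. Math. Res. Not.} (2007), rnm125.

\bibitem{Len} C. Lenart, Combinatorial aspects of the $K$-theory of Grassmannians, \emph{Ann. Comb.} 4 (2000), 67--82.

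\bibitem{LM1} J. B. Lewis and E. Marberg, Enriched set-valued $P$-partitions and shifted stable Grothendieck polynomials, \emph{Math. Z.} 299 (2021), 1929--1972.

\bibitem{LM2} J. B. Lewis and E. Marberg, Combinatorial formulas for shifted dual stable Grothendieck polynomials, arXiv:2209.03551.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{M} E. Marberg, Shifted combinatorial Hopf algebras from $K$-theory, \emph{Algebr. Comb.} 7 (2024), 1123--1156. Numbering follows arXiv:2211.01092.

\bibitem{NN} M. Nakagawa and H. Naruse, Universal factorial Schur $P,Q$-functions and their duals, arXiv:1812.03328.

\bibitem{S} E. K. Sklyanin, Boundary conditions for integrable quantum systems, \emph{J. Phys. A} 21 (1988), 2375--2389.

\bibitem{Y} D. Yeliussizov, Symmetric Grothendieck polynomials, skew Cauchy identities, and dual filtered Young graphs, \emph{J. Combin. Theory Ser. A} 161 (2019), 453--485.

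\end{thebibliography}
\end{document}
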